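\documentclass[10pt,a4paper,leqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\fh{\mathfrak{h}}
\def\fp{\mathfrak{p}}
\def\fd{\mathfrak{d}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\QH{{\rm QH}}
\def\BQH{{\rm BQH}}
\def\HHH{{\rm H}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\OGr}{OGr}

\title{Quantum cohomology of hyperplane sections of (co)adjoint varieties and Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

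\begin{document}
\maketitle

\begin{abstract}
We determine, up to a formal change of coordinates, the big quantum multiplication of every smooth ample divisor of dimension at least three in a rational homogeneous space which is stable under a maximal torus. Whenever the small quantum cohomology is not semi-simple, the big one splits into trivial factors and the normalised algebra of critical points of an explicit function on the deformation of a Kleinian singularity. For hyperplane sections of quasi-minuscule varieties this also gives uniform descriptions of the small and of the equivariant quantum cohomology rings.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected semi-simple complex group with maximal torus $T$. Let $X\subset\PP(V)$ be the closed orbit in an irreducible representation on which no simple factor acts trivially. Benedetti and Perrin \cite{BP} found the pairs for which a general hyperplane section $Y$ is stable under a maximal torus. They computed the product by the hyperplane class in $\HHH^*_T(Y)$ and in the small quantum cohomology $\QH(Y)$, and decided in most cases whether $\QH(Y)$ is semi-simple. Our purpose is to describe the whole big quantum cohomology $\BQH(Y)$.

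\paragraph{Torus stable sections.} We first remove the generality assumption from the classification \cite[Theorem 1.2]{BP}.

\begin{theorem}[see Theorem \ref{thm:class}]
If one $T$-stable hyperplane section of $X$ is smooth at its $T$-fixed points, then $G$ is simple and $X$ is equal to $\PP(V)$, adjoint or quasi-minuscule.
\end{theorem}

From now on $Y$ is a smooth $T$-stable hyperplane section with $\dim Y\geq 3$.

\begin{question}
Describe the algebras $\QH(Y)$ and $\BQH(Y)$.
\end{question}

If $\QH(Y)$ is semi-simple, then $\BQH(Y)$ is a product of copies of its base ring. This happens for projective spaces, for quadrics and, by \cite[Theorem 1.11]{BP}, for $X$ adjoint and not quasi-minuscule. In type $A_n$ there are two quantum parameters, and we show in Proposition \ref{prop:An} that it also happens for all non-zero values with $q_1\neq(-1)^{n+1}q_2$. We are left with the quasi-minuscule varieties of Table \ref{table}, where in type $A_n$ we set
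$$q=q_1=(-1)^{n+1}q_2.$$
In the table, $d$ is the Coxeter number, $\Phi_\aleph$ is the diagram of short simple roots and $f$ is the simple singularity of that type. Set $r=|\Phi_\aleph|$ and $N=r(d-2)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$G$ & $X$ & $d$ & $\Phi_\aleph$ & $f$\\
\hline
$A_n$, $n\geq3$ & ${\rm Fl}(1,n;n+1)$ & $n+1$ & $A_n$ & $x^{n+1}+y^2$\\
$C_n$, $n\geq3$ & $\IGr(2,2n)$ & $2n$ & $A_{n-1}$ & $x^{n}+y^2$\\
$D_n$, $n\geq4$ & $\OGr(2,2n)$ & $2n-2$ & $D_n$ & $x^{n-1}+xy^2$\\
$E_6$ & $E_6/P_2$ & $12$ & $E_6$ & $x^4+y^3$\\
$E_7$ & $E_7/P_1$ & $18$ & $E_7$ & $x^3y+y^3$\\
$E_8$ & $E_8/P_8$ & $30$ & $E_8$ & $x^5+y^3$\\
$F_4$ & $F_4/P_4$ & $12$ & $A_2$ & $x^3+y^2$
\end{tabular}
\caption{\label{table} The remaining cases}
\end{table}

Outside type $A_n$, the algebra $\QH(Y)$ is known not to be semi-simple in these cases, by \cite{BP} and by Galkin, Leung, Li and Xiong \cite{GLLX}. Benedetti, Billi and Perrin \cite{BBP} gave a presentation of $\QH(Y)$ in types $C_n$ and $F_4$, and proved that $\BQH(Y)$ is generically semi-simple for $X=\IGr(2,6)$. For $X$ itself, Perrin and Smirnov \cite{PS} identified the non-reduced factor of $\QH(X)$ with the Jacobian ring $\Jac(f)$ and related $\BQH(X)$ to the unfolding of $f$. See \cite{LLYZ} for arbitrary homogeneous spaces.

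\paragraph{Equivariant quantum cohomology.} Let $\fh={\rm Lie}(T)$, let $W$ be the Weyl group, $\theta$ the highest short root and $W_P$ its stabiliser. Let $p_1,\dots,p_n$ be basic invariants of $W$, with $\deg p_n=d$.

\begin{theorem}[see Theorem \ref{thm:equiv}]
Let $X$ be as in Table \ref{table}. For some $\kappa\in\CC^*$, the spectrum of $\QH_T(Y)$ is the normalisation of
$$\{(\lambda,\mu,q)\in\fh\times\fh/W_P\times\CC\ |\ p_i(\lambda)=p_i(\mu)\textrm{ for }i<n,\quad p_n(\lambda)=p_n(\mu)+\kappa q\,\theta(\mu)^2\}.$$
The hyperplane class is the function $\theta(\mu)$.
\end{theorem}

\paragraph{Big quantum cohomology.} Let $m_1=1,m_2,\dots,m_r$ be a monomial basis of $\Jac(f)$, and let $W_\aleph$ be the Weyl group of $\Phi_\aleph$, with reflection representation $\fh_\aleph$. The base of the versal deformation $f+\sum a_im_i$ is $\fh_\aleph/W_\aleph$. Write $t\mapsto a(t)$ for the quotient map and set
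$$F=f+\sum_i a_i(t)m_i,\qquad g=\sum_i s_im_i.$$
Our model is
$$\textrm{the function }\varphi=z+g(x,y)\textrm{ on the surface }z^2=F(x,y).$$
Let $\cO=\CC[[t,s,b]]$, where $b=(b_1,\dots,b_N)$ are additional variables. The algebra of critical points of $\varphi$ is
$$\cC=\cO[[x,y,z]]/(z^2-F,\ F_x+2zg_x,\ F_y+2zg_y).$$
It is free of rank $2r$ over $\cO$. Let $\widetilde\cC$ be its normalisation. Give $q$ any non-zero value, and view $\BQH(Y)$ as an algebra over $\CC[[\tau]]$, where the $\tau_i$ are the coordinates in a basis $(\gamma_i)$ of $\HHH^*(Y)$. The following is our main result.

\begin{theorem}[see Theorem \ref{thm:big} and Corollary \ref{cor:euler}]\label{thm:main}
Let $X$ be as in Table \ref{table}.
\begin{enumerate}
\item The elements $\partial\varphi/\partial s_i=m_i$ and $\partial\varphi/\partial t_i=F_{t_i}/2z$ form a basis of $\widetilde\cC$ over $\cO$.
\item There are a change of coordinates $\CC[[\tau]]\simeq\cO$ and an isomorphism of $\cO$-algebras
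$$\BQH(Y)\simeq\widetilde\cC\times\cO^N,\qquad \gamma_i\mapsto\frac{\partial}{\partial\tau_i}(\varphi,b_1,\dots,b_N).$$
\item The eigenvalues of the quantum product by the Euler vector field are the $2r$ critical values of $\varphi$ and, up to additive constants, $b_1,\dots,b_N$.
\end{enumerate}
\end{theorem}

The isomorphism in 2.\ is a Kodaira--Spencer map, so the theorem identifies $\BQH(Y)$ as an F-manifold in the sense of \cite{He}. All directions are included, ambient or not. Specialising to the origin gives the small ring.

\begin{theorem}[see Theorem \ref{thm:small}]\label{thm:small-intro}
Let $X$ be as in Table \ref{table} and $q\neq0$. Then $\QH(Y)\simeq(\Jac(f)\oplus\fh_\aleph)\times\CC^N$. Here the maximal ideal of $\Jac(f)$ annihilates $\fh_\aleph$, and $\Gamma\star\Gamma'=(\Gamma,\Gamma')\,{\rm Hess}(f)$ for $\Gamma,\Gamma'\in\fh_\aleph$.
\end{theorem}

In types $C_n$ and $F_4$ this last result is due to \cite{BBP}. The semi-simplicity conjectures \cite[Conjectures 1.10 and 1.12]{BP} are by-products of these descriptions, see Corollary \ref{cor:ss}.

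\paragraph{Method.} We compute no Gromov--Witten invariant with more than three insertions. We show that $\QH_T(Y)$ is the restriction of the model to $s=0$, the equivariant parameters playing the role of $t$. For general equivariant parameters both sides are semi-simple, so matching canonical coordinates with critical values gives a unique change of coordinates. We prove that it has no pole in codimension one, and then set the equivariant parameters to zero.

The canonical coordinates are obtained from K.~Saito's primitive derivation \cite{Sa}, in the form given by Terao and Yoshinaga \cite{Te,Yo}. The description of F-manifolds by Lagrangian varieties and generating functions is developed in \cite{He}, and F-manifolds attached to functions on singular spaces were studied by de Gregorio \cite{dG}. Our change of coordinates is formal, and we do not give a closed formula for it or for the flat metric.

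\paragraph{Notations.} Cohomology has complex coefficients and degrees are halved. From Section \ref{sec:sing} on, $X$ is as in Table \ref{table}. We denote by $\aleph$ the set of short roots (all roots if $G$ is simply laced) and by $\pi_\aleph$ the product of the positive ones. We have $|\aleph|=rd=2r+N$ and $\deg q=d-2\geq2$. We write $\HHH_T^*({\rm pt})=\CC[\lambda]$ and $\HHH^*_G({\rm pt})=\CC[p]$. Let $\nu=(\nu_1,\dots,\nu_{n-1})$ be basic invariants of $W_P$ on $\theta^\perp$. Then
$$\HHH_G^*(X)=\CC[\fh]^{W_P}=\CC[h,\nu],$$
where $h=\theta$ is the hyperplane class. We write $\mu$ for the variable of this second copy of $\fh$. The discriminant of a finite free algebra is denoted by $\disc$, and $\doteq$ means equality up to a unit.

\section{Torus stable divisors of homogeneous spaces}

\begin{theorem}\label{thm:class}
Let $V$ have highest weight $\varpi$, and let $Y$ be a $T$-stable hyperplane section of $X\subset\PP(V)$ which is smooth at its $T$-fixed points. Then $G$ is simple. Furthermore, either $X=\PP(V)$, or $\varpi$ is a dominant root and the equation of $Y$ is $T$-invariant.
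\end{theorem}

\begin{proof}
The equation of $Y$ vanishes on all weight spaces of $V$ but one, of weight $\omega$. Translating by $W$, we may assume that $\omega$ is dominant. Let $v$ be a vector of lowest weight $w_0\varpi$. This weight is not dominant, so $[v]\in Y$. Smoothness at $[v]$ means that the equation does not vanish on ${\rm Lie}(G)\cdot v$. Hence $\beta=\omega-w_0\varpi$ is a root. It is dominant and has a non-zero component on every simple factor, so $G$ is simple.

If $\omega=0$, then $\varpi=-w_0\beta=\beta$. Otherwise $\beta$ is a sum of two non-zero dominant weights. The only dominant roots which are not fundamental weights are $\varpi_1+\varpi_n$ in type $A_n$ and $2\varpi_1$ in type $C_n$. In both cases $X=\PP(V)$.
\end{proof}

Conversely, these varieties have smooth $T$-stable hyperplane sections by \cite[Theorem 1.2]{BP}.

\section{Weyl groups and simple singularities}\label{sec:sing}

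Fix $\kappa\in\CC^*$. In this section we study the ring $A=\CC[h,\nu,q]$, viewed as a $\CC[p,q]$-algebra through
\begin{equation}\label{eq:A}
p_i\mapsto\tilde p_i=p_i(\mu)\textrm{ for }i<n,\qquad p_n\mapsto\tilde p_n=p_n(\mu)+\kappa qh^2.
\end{equation}
It is graded and its reduction modulo $q$ is free of rank $|\aleph|$, so $A$ is free of rank $|\aleph|$. Changing the basic invariants only rescales $\kappa$.

\subsection{Reminders on simple singularities}

Let $J=\CC[a,x,y]/(F_x,F_y)$, where $F=f+\sum a_im_i$. It is free over $\CC[a]$ with basis $(m_i)$. Let $\fd\in\CC[a]$ be the norm of $F$, that is the product of the critical values, and set $\delta=\disc(J)$. The following facts are classical, see \cite{Ar1,Ar2,Br}.
\begin{itemize}
\item The variety $\Spec J$ is smooth. The polynomials $\fd$ and $\delta$ are weighted homogeneous and square-free, and $\delta$ does not involve $a_1$.
\item There is a graded isomorphism $\Spec\CC[a]\simeq\fh_\aleph/W_\aleph$ for which $\fd(a(t))\doteq\det(\partial a/\partial t)^2$.
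\item Vector fields tangent to $\{\fd=0\}$ lift to $\fh_\aleph$.
\end{itemize}
We also use a theorem of Kostant \cite{Ko}: the locus $p_1=\dots=p_{n-1}=0$ in $\fh$ is a union of lines spanned by regular vectors.

\begin{lemma}\label{lem:t}
There is a homogeneous polynomial map $t:\fh\to\fh_\aleph$ such that the $a_i(t(\lambda))$ are part of a system of basic invariants of $W$, with $a_1=p_n$, and such that $\fd(a(t(\lambda)))\doteq\pi_\aleph^2$.
\end{lemma}

\begin{proof}
For $G$ simply laced, take the identity. In type $C_n$, take $t_i=\lambda_i^2-\frac1n\sum_k\lambda_k^2$. In type $F_4$, the positive short roots form three orthogonal frames. With suitable signs, the products $\pi_1,\pi_2,\pi_3$ of the roots in each frame add up to zero, and we set $t_i-t_{i+1}=\pi_i$ for $i$ modulo $3$. The invariants of $W(D_4)$ are freely generated by $\pi_1,\pi_2$ and two $W$-invariants of degrees $2$ and $6$. The group $W/W(D_4)=\mathfrak S_3$ acts on $t$ by its reflection representation, and the result follows.
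\end{proof}

We use these basic invariants from now on, and we grade $J$ so that $\deg F=d$. The hypersurface $\{\fd=0\}\subset\fh/W$ is the image of $\theta^\perp$. Its normalisation is $\theta^\perp/W_P=\Spec\CC[\nu]$.

\begin{lemma}\label{lem:u=0}
View $\CC[v,\nu]$ as a $\CC[p]$-algebra via $p_i\mapsto p_i|_{\theta^\perp}$ for $i<n$ and $p_n\mapsto p_n|_{\theta^\perp}+v$. There is a graded isomorphism $\CC[v,\nu]\simeq J\otimes_{\CC[a]}\CC[p]$ mapping $v$ to $F$.
\end{lemma}

\begin{proof}
Translation of $a_1=p_n$ identifies $\Spec(J\otimes\CC[p])$ with the product of its subscheme $\{F=0\}$ and a line with coordinate $F$. This subscheme is therefore smooth. It is finite and birational over $\{\fd=0\}$, so it is the normalisation $\Spec\CC[\nu]$.
\end{proof}

\subsection{A primitive of $h\,dq/q$}

Set $u=(\kappa q)^{-1}$, of degree $2-d$, and $v=h^2/u$. Then $\tilde p_n=p_n(\mu)+v$.

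\begin{proposition}\label{prop:U}
There are homogeneous series $\Psi\in hu\,\CC[h^2,\nu][[u]]$ and $\Psi_i\in h^{-1}u\,\CC[h^2,\nu][[u]]$ such that $U=-2h+\Psi$ has degree $1$ and
\begin{equation}\label{eq:dU}
{\rm d}U=h\,\frac{{\rm d}q}{q}+\sum_i\Psi_i\,{\rm d}\tilde p_i.
\end{equation}
\end{proposition}

\begin{proof}
View the $\partial_i=\partial/\partial p_i$ as rational vector fields on $\fh$, and let $\nabla$ be the trivial connection. By \cite[Theorem 3, Lemmas 6 and 9]{Yo}, there are homogeneous $W$-invariant polynomial vector fields $(E_k)_{k\geq0}$ with the following properties. The field $E_0$ is the Euler field and $\nabla_{\partial_n}E_k=E_{k-1}$. For every root $\alpha$, the polynomial $E_k(\alpha)$ is divisible by $\alpha^{2k+1}$. For $k\geq1$, the function $\partial_i(E_k(\alpha))$ is a polynomial divisible by $\alpha^{2k-1}$.

Set $h_k=E_k(\theta)$. It is $W_P$-invariant and changes sign under $s_\theta$. Thus $h_0=h$ and, for $k\geq1$,
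$$\partial_nh_k=h_{k-1},\qquad h_k\in h^{2k+1}\CC[h^2,\nu],\qquad\partial_ih_k\in h^{2k-1}\CC[h^2,\nu].$$
In the coordinates $(p(\mu),v)$, define
$$\Psi=\sum_{k\geq1}(-1)^k(k-1)!\,h_kv^{-k}\quad\textrm{and}\quad\Psi_i=\partial_i\Psi.$$
Since $v^{-1}=u/h^2$, these series have the required form. The sum $\partial\Psi/\partial v-\partial_n\Psi$ telescopes to $h/v$. Hence ${\rm d}\Psi=\sum_i\Psi_i\,{\rm d}\tilde p_i+h\,{\rm d}v/v$, and we conclude using $h\,{\rm d}v/v=2\,{\rm d}h+h\,{\rm d}q/q$.
\end{proof}

Set $S_0=\CC[p][[u]]$ and $S=\CC[v,\nu][[u]]$. Substituting $h^2=uv$ in \eqref{eq:A} makes $S$ an $S_0$-algebra. Its reduction modulo $u$ is the algebra of Lemma \ref{lem:u=0}, so $S$ is free of rank $r$. The element
$$\Omega=U^2/4u$$
lies in $v(1+uS)$. We now show that the pair $(S,\Omega)$ is a trivial deformation of its reduction.

We use Taylor's formula in the following form. Let $B$ be a $u$-adically complete $\mathbb Q$-algebra and $D$ a derivation with $Du=1$. Then $c\mapsto c^\flat=\sum_k(-u)^kD^kc/k!$ induces a ring isomorphism $B/uB\simeq\Ker D$, and $B=(\Ker D)[[u]]$.

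\begin{proposition}\label{prop:flat}
There is a homogeneous series $t^\flat\in\fh_\aleph\otimes\CC[\lambda][[u]]$, congruent to $t(\lambda)$ modulo $u$, such that $a^\flat=a(t^\flat)$ has components in $S_0$ and
\begin{enumerate}
\item there is a graded isomorphism $S\simeq J\otimes_{a\mapsto a^\flat}S_0$ mapping $\Omega$ to $F$;
\item we have $\fd(a^\flat)\doteq\fd(a)$ in $S_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The derivations $\partial/\partial u$ and $\partial/\partial p_i$ of $S_0$ extend to the fraction field of $S$. By \eqref{eq:dU},
$$\frac{\partial\Omega}{\partial p_i}=\frac{U\Psi_i}{2u}\in S\qquad\textrm{and}\qquad\frac{\partial\Omega}{\partial u}=-\frac{U\Psi}{4u^2}\in S.$$
Modulo $u$ we have $\Omega=F$, and ${\rm d}F=\sum m_i\,{\rm d}a_i$ on $\Spec J$. So $\Omega_i=\partial\Omega/\partial a_i$ reduces to $m_i$, and $(\Omega_i)$ is a basis of $S$ over $S_0$. Write $\partial\Omega/\partial u=\sum\xi_i\Omega_i$ with $\xi_i\in S_0$, and set
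$$D=\frac{\partial}{\partial u}-\sum_i\xi_i\frac{\partial}{\partial a_i}.$$
This derivation is homogeneous and $D\Omega=0$. It preserves $S$, because
$$D\Omega_i=[D,\partial/\partial a_i]\,\Omega=\sum_k\frac{\partial\xi_k}{\partial a_i}\,\Omega_k.$$
Taylor's formula for $S_0$ and $S$, together with Lemma \ref{lem:u=0}, defines $a^\flat$ and proves 1.

By 1., the norm of $\Omega$ is $\fd(a^\flat)$, and up to a unit this is the norm of $v$. The latter generates the Fitting ideal of the $S_0$-module $S/vS=\CC[\nu][[u]]$, on which $p_i$ acts by $p_i|_{\theta^\perp}$. This ideal is $(\fd(a))$, which proves 2.

Since $D$ kills $\fd(a^\flat)$, it preserves the ideal $(\fd(a))$. It therefore lifts to $(\CC[t]\otimes_{\CC[a]}\CC[p])[[u]]$. Taylor's formula in this ring defines $t^\flat$, and $a(t^\flat)=a^\flat$.
\end{proof}

\subsection{The local factor}

Fix $q_0\in\CC^*$ and set $q=q_0e^\ell$. Let $R=\CC[[\lambda,\ell]]$ be the completion of $\CC[\lambda,q]$ at $(0,q_0)$, and let $K$ be its fraction field. For $\sigma\in\fh_\aleph\otimes R$, an index $\sigma$ denotes base change by $a\mapsto a(\sigma)$. In particular $\cC_\sigma=J_\sigma[z]/(z^2-F)$ is the restriction of $\cC$ to $t=\sigma$, $s=0$.

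\begin{proposition}\label{prop:local}
There exists $\sigma\in\fh_\aleph\otimes R$, vanishing at $\lambda=0$, with the following properties.
\begin{enumerate}
\item We have $A\otimes_{\CC[p,q]}R\simeq\cC_\sigma\times R^N$. In the first factor $h\doteq z$, and $\partial z/\partial\ell=h$ over $K$.
\item We have $\fd_\sigma\doteq\pi_\aleph^2$.
\item The series $\delta_\sigma$ is non-zero, square-free and divisible by no root.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu\neq0$ be a point of the fiber of $\Spec A$ over $(0,q_0)$. By Kostant's theorem $\mu$ is regular. Near $\mu$, the equations $p_1=\dots=p_{n-1}=0$ therefore define a reduced line with coordinate $h$, on which $p_n=ch^d$ with $c\neq0$. The non-zero roots of $ch^d+\kappa q_0h^2$ are simple. So $\mu$ is a reduced point of the fiber and contributes a factor $R$.

The completion of $A$ at $\mu=0$ is $\CC[[h,\nu,\ell]]$. Since $\deg u<0$, we may substitute $u=(\kappa q_0e^\ell)^{-1}$ in any homogeneous series in $u$. After this substitution, $U$ is the product of $h$ and a unit of $\CC[[v,\nu,\ell]]$. Thus
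$$\CC[[h,\nu,\ell]]=\CC[[v,\nu,\ell]][U]/(U^2-4u\Omega).$$
Proposition \ref{prop:flat} identifies $(\CC[[v,\nu,\ell]],\Omega)$ with the base change of $(J,F)$ by $a^\flat$. By weighted homogeneity, multiplying $F$ by the unit $4u$ amounts to rescaling $x$, $y$ and $t$ by units. Let $\sigma$ be the rescaled $t^\flat$ and set $z=U$. Then 1.\ follows from \eqref{eq:dU} and a count of ranks, and 2.\ follows from Proposition \ref{prop:flat} and Lemma \ref{lem:t}.

The term of lowest degree in $\lambda$ of $\delta_\sigma$ is $\delta(a(t(\lambda)))$, up to a unit. Suppose that a root $\alpha$ divides it. Then the equation of the image of $\alpha^\perp$ in $\fh/W$ divides $\delta$, so it does not involve $p_n$. This image then contains the $p_n$-axis, contradicting Kostant's theorem.

Finally, $a_i^\flat-a_i$ only has terms of degree greater than $\deg a_i$ in $p$. So the $a_i(\sigma)$ are part of a coordinate system of $\CC[[p,\ell]]$, and $\delta_\sigma$ is square-free in this ring. It remains so in $R$, because $\fh\to\fh/W$ is \'etale outside the root hyperplanes.
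\end{proof}

\section{Equivariant quantum cohomology of hyperplane sections}

Let $j:Y\to X$ be the inclusion. The equation of $Y$ is $T$-invariant, so $[Y]=h$ and $Y^T=X^T$. This finite set is indexed by $\aleph$. Hence $\HHH_T^*(Y)$ is free of rank $|\aleph|$ over $\CC[\lambda]$, and $\QH_T(Y)=\HHH_T^*(Y)[q]$ as a module.

\subsection{Ambient classes}

\begin{lemma}\label{lem:index}
The determinant of $j^*:\HHH_T^*(X)\to\HHH_T^*(Y)$ is $\pi_\aleph$, up to a constant.
\end{lemma}

\begin{proof}
Both equivariant Poincar\'e pairings are perfect, and $\int_Yj^*\gamma\cup j^*\gamma'=\int_Xh\cup\gamma\cup\gamma'$. So $\det(j^*)^2$ is, up to a constant, the determinant of $h\cup-$ on $\HHH^*_T(X)$. By localisation this is $\prod_{\alpha\in\aleph}\alpha$.
\end{proof}

The next lemma is the equivariant form of a well known argument, see \cite{Pa}.

\begin{lemma}\label{lem:amb}
The submodule $j^*\HHH_G^*(X)[q]$ is a subring of $\QH_T(Y)$.
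\end{lemma}

\begin{proof}
On $\overline M_{0,3}(X,\eta)$, let $\cF$ be the vector bundle with fiber $\HHH^0(C,\cO_X(1)|_C)$, and let $\cF'$ be the kernel of the evaluation $\cF\to{\rm ev}_3^*\cO_X(1)$. Both are $G$-equivariant. The virtual class of $\overline M_{0,3}(Y,\eta)$ pushes forward to the Euler class $e(\cF)=e(\cF')\cup{\rm ev}_3^*h$, see \cite{KKP}. Pairing with classes in $j^*\HHH^*_T(X)$, which span after localisation, we get
$$j^*\gamma\star j^*\gamma'=\sum_\eta q^\eta\,j^*{\rm ev}_{3*}\big({\rm ev}_1^*\gamma\cup{\rm ev}_2^*\gamma'\cup e(\cF')\big).$$
If $\gamma$ and $\gamma'$ are $G$-equivariant, so are the push-forwards on the right.
\end{proof}

This subring is graded and has no $q$-torsion, and its reduction modulo $q$ is $\CC[h,\nu]$. It is therefore a polynomial ring $\CC[h,\nu,q]$. We determine its structure as a $\CC[p,q]$-algebra. The answer agrees with the substitution $q_X\mapsto qh$ of Galkin and Iritani quoted in \cite{GLLX}.

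\begin{proposition}\label{prop:amb}
For some $\kappa\neq0$, the $\CC[p,q]$-algebra $j^*\HHH^*_G(X)[q]$ is the algebra $A$ defined by \eqref{eq:A}.
\end{proposition}

\begin{proof}
Type $A_n$ is treated in the appendix, so we exclude it here.

We claim that $\det(h\star-)\doteq\pi_\aleph^2$. Let $\alpha\in\aleph$. By Lemmas \ref{lem:index} and \ref{lem:amb}, the quotient $\QH_T(Y)/j^*\HHH_T^*(X)[q]$ has length one at the prime $(\alpha)$, and $h$ acts on it. The eigenvalue is a rational function on $\alpha^\perp\times\CC$, homogeneous of degree $1$. It is a root of the characteristic polynomial of $h\star-$, so it is a polynomial. Since $\deg q\geq2$, it does not depend on $q$. It vanishes at $q=0$, because $h\cup\gamma=j^*j_*\gamma$. Thus $\alpha$ divides $\det(h\star-)$. This determinant can be computed on $\HHH_G^*(X)[q]$, so it is $W$-invariant, and hence divisible by $\alpha^2$. It is non-zero of degree $|\aleph|$, which proves the claim.

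Let $\tilde p_i\in\CC[h,\nu,q]$ be the image of $p_i$. By the claim, $\tilde p$ maps $\{h=0\}=\Spec\CC[\nu,q]$ to $\{\fd=0\}$. For $q=0$ this map is the normalisation. It therefore lifts to a graded map $\Spec\CC[\nu,q]\to\Spec\CC[\nu]$ which is the identity for $q=0$. In types $C_n$, $D_n$, $E_6$, $E_7$, $E_8$ and $F_4$, the largest degree of the $\nu_i$ is respectively $2n-4$, $2n-6$, $6$, $10$, $18$ and $6$. It is always smaller than $\deg q$, so the lift is the projection.

Consequently $\tilde p_i-p_i(\mu)$ is divisible by $qh$, which has degree $d-1$. We have $\deg p_i\leq d-2$ for $i<n$, and $h$ spans the part of degree $1$. This gives \eqref{eq:A} for some $\kappa\in\CC$.

If $\kappa$ were zero, $h$ would be nilpotent in $\QH(Y)$. But the quantum Chevalley formula \cite[Theorems 1.4 and 1.7]{BP} expresses the product of $h$ with any Schubert class as a non-zero, non-negative combination of Schubert classes. So $\kappa\neq0$.
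\end{proof}

\subsection{Non ambient classes}

Set $A_T=A\otimes_{\CC[p]}\CC[\lambda]=j^*\HHH^*_T(X)[q]$.

\begin{theorem}\label{thm:equiv}
The ring $\QH_T(Y)$ is the normalisation of $A_T$. In $R$ we have
\begin{equation}\label{eq:disc}
\disc\QH_T(Y)\doteq\delta_\sigma^2.
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lem:index} gives $\disc A_T\doteq\pi_\aleph^2\disc\QH_T(Y)$. Proposition \ref{prop:local} gives, in $R$,
$$\disc A_T\doteq\disc\cC_\sigma\doteq\delta_\sigma^2\,\fd_\sigma\doteq\delta_\sigma^2\,\pi_\aleph^2.$$
This proves \eqref{eq:disc}. In particular no root divides $\disc\QH_T(Y)$, so $\QH_T(Y)$ is \'etale over the generic point of each root hyperplane of $\fh\times\CC$. Outside these hyperplanes it coincides with $A_T$, which is \'etale there over the polynomial ring $A$. Thus $\QH_T(Y)$ is regular in codimension one. Being free over $\CC[\lambda,q]$, it is normal by Serre's criterion. It is finite and birational over $A_T$.
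\end{proof}

\begin{lemma}\label{lem:transv}
Let $\fp$ be a height one prime of $R$ containing $\delta_\sigma$. There exists $\pi\in\fp$ with $\partial\pi/\partial\ell\notin\fp$.
\end{lemma}

\begin{proof}
By flatness and \eqref{eq:disc}, the ideal $\fp\cap\CC[\lambda,q]$ is generated by an irreducible factor $\pi$ of $\disc\QH_T(Y)$. For $q=0$ this discriminant is a product of roots, while $\fp$ contains no root. So $\pi$ involves $q$, and does not divide $\partial\pi/\partial q$.
\end{proof}

\section{Big quantum cohomology}

Let $\gamma_1=h,\gamma_2,\dots,\gamma_{|\aleph|}$ be a homogeneous basis of $\HHH_T^*(Y)$ over $\CC[\lambda]$, with coordinates $\tau_1=\ell$ and $\tau'=(\tau_2,\dots,\tau_{|\aleph|})$. Since $Y$ is Fano, we may give the quantum parameter the value $q_0$ in the big equivariant quantum product. We obtain a free algebra $\BQH_T(Y)$ over $\CC[[\lambda,\tau]]=R[[\tau']]$. Its reduction modulo $\lambda$ is $\BQH(Y)$. By the divisor axiom, its reduction modulo $\tau'$ is $\QH_T(Y)\otimes R$.

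\subsection{Canonical coordinates and critical values}

Let $\Xi$ be the set of $K$-algebra morphisms from the \'etale algebra $\QH_T(Y)\otimes K=(\cC_\sigma\otimes K)\times K^N$ to an algebraic closure $\bar K$. Each $\chi\in\Xi$ lifts uniquely to a morphism $\chi:\BQH_T(Y)\to\bar K[[\tau']]$.

For $1\leq k\leq N$, let $b_k^0\in R$ be the primitive with respect to $\ell$, vanishing at $\ell=0$, of the component of $h$ in the $k$-th factor $R$ of Proposition \ref{prop:local}. The element $U^0=(z,b_1^0,\dots,b_N^0)$ of $A\otimes R$ satisfies $\partial U^0/\partial\ell=h$.

\begin{lemma}\label{lem:can}
For $\chi\in\Xi$, there is a unique $U_\chi\in\bar K[[\tau']]$ with constant term $\chi(U^0)$ such that $\partial U_\chi/\partial\tau_i=\chi(\gamma_i)$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Let $M_i$ be the matrix of $\gamma_i\star-$ and let $\Pi$ be the projector associated to $\chi$. Then $\chi(\gamma_i)={\rm tr}(\Pi M_i)$. The derivatives of $\Pi$ exchange its kernel and its image, which are both $M_i$-stable. So $\partial\chi(\gamma_i)/\partial\tau_k={\rm tr}(\Pi\,\partial M_i/\partial\tau_k)$. This is symmetric in $i$ and $k$, because the product derives from a potential. We may therefore solve the equations for $i\geq2$. The difference $\partial U_\chi/\partial\ell-\chi(h)$ is then independent of $\tau'$, and it vanishes at $\tau'=0$.
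\end{proof}

We turn to the model. Write $\zeta=(t,s,b)$ and $\zeta^0=(\sigma,0,b^0)$, and let $\cO\to R[[\varepsilon]]$ be the substitution $\zeta=\zeta^0+\varepsilon$. Each $\chi\in\Xi$ also lifts uniquely to an $\cO$-algebra morphism $\cC\times\cO^N\to\bar K[[\varepsilon]]$. Let $\varphi_\chi$ be the image of $(\varphi,b)$. These series are the $2r$ critical values of $\varphi$ and the $N$ coordinates $b_k$. Their constant terms are the $\chi(U^0)$.

\begin{lemma}\label{lem:jac}
At $\varepsilon=0$, the determinant of $(\partial\varphi_\chi/\partial\varepsilon_k)$ is a non-zero constant multiple of $\delta_\sigma$.
\end{lemma}

\begin{proof}
For $s=0$ the critical points are $(P_i,\pm z_i)$, where $P_1,\dots,P_r$ are the critical points of $F$ and $z_i^2=F(P_i)$. The derivatives of the critical values with respect to $s_k$ and $t_k$ are $m_k(P_i)$ and $\pm F_{t_k}(P_i)/2z_i$. Up to a non-zero constant, the determinant is therefore
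$$\det(m_k(P_i))^2\cdot\frac{\det(\partial a/\partial t)(\sigma)}{z_1\cdots z_r}.$$
The first factor is $\delta_\sigma$. The second is a non-zero constant, since $(z_1\cdots z_r)^2=\fd_\sigma$.
\end{proof}

By the inverse function theorem, there is a unique vector $\varepsilon(\tau')$ of series without constant term such that
\begin{equation}\label{eq:match}
\varphi_\chi(\varepsilon(\tau'))=U_\chi\qquad\textrm{for all }\chi\in\Xi.
\end{equation}
The Galois group of $\bar K/K$ permutes these equations, so $\varepsilon(\tau')$ has coefficients in $K$.

\subsection{Extension in codimension one}

\begin{proposition}\label{prop:ext}
The series $\varepsilon(\tau')$ have coefficients in $R$.
\end{proposition}

\begin{proof}
Let $\fp$ be a height one prime of $R$. Write the completion of $R_\fp$ as $k_0[[\pi]]$ and set $\Lambda=k[[\pi]]$, where $k$ is an algebraic closure of $k_0$. Embed $\bar K$ in an algebraic closure of the fraction field of $\Lambda$. Since $R$ is normal and $K\cap\Lambda=R_\fp$, it is enough to solve \eqref{eq:match} over $\Lambda$.

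\medskip
\noindent\emph{First case: $\delta_\sigma\notin\fp$.} By \eqref{eq:disc}, the algebra $\QH_T(Y)\otimes\Lambda$ is a product of copies of $\Lambda$. So all $U_\chi$ lie in $\Lambda[[\tau']]$. The Jacobian of Lemma \ref{lem:jac} is a unit, and we only need to show that all $\varphi_\chi$ lie in $\Lambda[[\varepsilon]]$.

Let $\bar t\in\fh_\aleph\otimes k$ be the reduction of $\sigma$. At $\bar t$ the function $F$ has $r$ non-degenerate critical points. They lift to critical points $P_i$ over $k[[t-\bar t]]$, with critical values $c_i$. As $\det(\partial c_i/\partial a_l)=\det(m_l(P_i))$ is a unit, the $c_i$ are \'etale coordinates on $\Spec k[a]$. The map $t\mapsto a(t)$ is flat, so they are pairwise coprime in $k[[t-\bar t]]$. Their product is a square, hence each $c_i$ is a square. We now pull back to $\Lambda[[\varepsilon]]$.

If $c_i$ is a unit, then $\pm\sqrt F+g$ has a non-degenerate critical point near $P_i$, defined over $\Lambda[[\varepsilon]]$. Otherwise, solve $F_x+2zg_x=F_y+2zg_y=0$ for $(x,y)$ in $\Lambda[[\varepsilon,z]]$, near $P_i$. The solution is congruent to $P_i$ modulo $(zs_1,\dots,zs_r)$. On it we thus have $F=c_i+z^2e$ with $e\in(s)$. The equation $z^2=F$ splits as
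$$z\sqrt{1-e}=\pm\sqrt{c_i},$$
and each sign gives a solution $z\in\Lambda[[\varepsilon]]$. So all $2r$ critical points of $\varphi$ are defined over $\Lambda[[\varepsilon]]$, and so are their critical values.

\medskip
\noindent\emph{Second case: $\delta_\sigma\in\fp$.} By Proposition \ref{prop:local}, the element $\delta_\sigma$ is a uniformiser, while $\fd_\sigma$ and $\pi_\aleph$ are units. Thus $J_\sigma\otimes\Lambda=\Lambda^{r-2}\times\Lambda[\sqrt\pi]$, and $F$ is an invertible square in this ring. It follows that
$$\QH_T(Y)\otimes\Lambda=(\cC_\sigma\otimes\Lambda)\times\Lambda^N=\Lambda[\sqrt\pi]^2\times\Lambda^{|\aleph|-4}.$$
If $\chi$ comes from a factor $\Lambda$, then $U_\chi$ and $\varphi_\chi$ have coefficients in $\Lambda$. The four other characters form two pairs.

On the model, the reduction of $F$ has a single degenerate critical point, of type $A_2$. Near it, each of the two functions $\pm\sqrt F+g$ is a deformation of an $A_2$ singularity over $\Lambda[[\varepsilon]]$. It is therefore equivalent to $\frac12(x^3-3\rho x)+y^2+\beta$, with $\beta,\rho\in\Lambda[[\varepsilon]]$ and $\rho$ not invertible. The corresponding pair of critical values is $\beta\pm\rho^{3/2}$. Let $(\beta_1,\rho_1)$ and $(\beta_2,\rho_2)$ be the series attached to the two pairs. Let $I\in\Lambda$ be the Jacobian at $\varepsilon=0$ of the system formed by these four series and the remaining $\varphi_\chi$. Lemma \ref{lem:jac} reads
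$$\rho_1(0)\,\rho_2(0)\,I^2\doteq\delta_\sigma^2.$$
Hence $I$ is a unit and $\rho_1(0),\rho_2(0)$ are uniformisers.

On the quantum side, choose $\pi$ as in Lemma \ref{lem:transv}. By Taylor's formula we may choose $k_0$ to be killed by $\partial/\partial\ell$. Then $\partial/\partial\ell$ is the product of $\partial/\partial\pi$ and a unit of $\Lambda$. Each of the two pairs defines a factor of $\BQH_T(Y)\otimes\Lambda[[\tau']]$ of the form
$$\Lambda[[\tau']][w]/(w^2-e)=k[[w,\tau']],$$
where $e(0)$ is a uniformiser. On this smooth formal scheme, consider the regular form $\sum_i\gamma_i\,{\rm d}\tau_i$, where ${\rm d}\tau_1$ stands for $(\partial\pi/\partial\ell)^{-1}{\rm d}\pi$. It is closed by the proof of Lemma \ref{lem:can}, and it restricts to ${\rm d}U^0$ at $\tau'=0$. So it has a primitive which restricts to $U^0$. The pair of series $U_\chi$ consists of the two conjugates of this primitive, say $\beta'\pm wc$ with $\beta',c\in\Lambda[[\tau']]$.

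The derivative
$$\frac{\partial(wc)}{\partial\ell}=w\frac{\partial c}{\partial\ell}+\frac{c}{2w}\frac{\partial e}{\partial\ell}$$
is regular and $\partial e/\partial\ell$ is a unit. Therefore $c=ec'$ with $c'\in\Lambda[[\tau']]$. Comparing constant terms with the model gives $(w^3c')(0)=\rho(0)^{3/2}$, so $c'$ is a unit. Choose its cube root so that $(wc'^{1/3})(0)=\rho(0)^{1/2}$, and set $\rho'=ec'^{2/3}\in\Lambda[[\tau']]$. The pair of series $U_\chi$ is then $\beta'\pm\rho'^{3/2}$, with $\beta'(0)=\beta(0)$ and $\rho'(0)=\rho(0)$.

Consider the equations $\beta_i=\beta_i'$ and $\rho_i=\rho_i'$ for $i=1,2$, together with $\varphi_\chi=U_\chi$ for the remaining characters. Since $I$ is a unit, they have a solution $\varepsilon$ with coefficients in $\Lambda$ and without constant term. It satisfies \eqref{eq:match}.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:big}
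The elements $m_i$ and $F_{t_i}/2z$ form a basis of $\widetilde\cC$ over $\cO$. Set $\zeta=\zeta^0+\varepsilon(\tau')$. Then $(\lambda,\zeta)$ is a coordinate system of $\CC[[\lambda,\tau]]$, and $\gamma_i\mapsto\partial(\varphi,b)/\partial\tau_i$ defines an isomorphism of algebras
$$\BQH_T(Y)\simeq(\widetilde\cC\times\cO^N)\otimes_\cO\CC[[\lambda,\tau]].$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:ext}, the components of $\zeta$ lie in the maximal ideal of $\CC[[\lambda,\tau]]$. Differentiating \eqref{eq:match} gives
\begin{equation}\label{eq:KS}
\chi(\gamma_i)=\sum_k\frac{\partial\zeta_k}{\partial\tau_i}\,\frac{\partial\varphi_\chi}{\partial\zeta_k}.
\end{equation}
At $\tau'=0$, the square of $\det(\chi(\gamma_i))$ is $\disc\QH_T(Y)$. Comparing \eqref{eq:disc} with Lemma \ref{lem:jac}, we see that $\det(\partial\zeta/\partial\tau)$ is a unit. So $(\lambda,\zeta)$ is a coordinate system, and $\CC[[\lambda,\tau]]$ is faithfully flat over $\cO$.

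Let $B\subset\cC[z^{-1}]$ be the $\cO$-module spanned by the $m_i$ and the $F_{t_i}/2z$. The morphisms indexed by $\Xi$ embed both $\BQH_T(Y)$ and $(\cC[z^{-1}]\times\cO^N)\otimes\CC[[\lambda,\tau]]$ as subrings of $\bar K[[\tau']]^\Xi$. By \eqref{eq:KS}, the first subring is equal to $(B\times\cO^N)\otimes\CC[[\lambda,\tau]]$. By faithful flatness, $B$ is a subring of $\cC[z^{-1}]$, free of rank $2r$ over $\cO$.

It remains to show that $B$ is normal. The ring $\BQH_T(Y)/(\tau')$ is a product of completions of $\QH_T(Y)$, so it is normal by Theorem \ref{thm:equiv}. Since $\tau'$ is a regular sequence in the Jacobson radical, $\BQH_T(Y)$ is normal \cite[5.12.7]{EGA}. Normality descends to $B$. As $B$ is finite over $\cO$ and has the same total ring of fractions as $\cC$, we get $B=\widetilde\cC$.
\end{proof}

Setting $\lambda=0$ proves the first two assertions of Theorem \ref{thm:main}. The third one is the following.

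\begin{corollary}\label{cor:euler}
The Euler vector field of $\BQH(Y)$ corresponds to $(\varphi,b_1+c_1,\dots,b_N+c_N)$ for some constants $c_k$.
\end{corollary}

\begin{proof}
The algebra $\BQH(Y)$ is reduced, hence generically semi-simple. The eigenvalues of the Euler field $E$ are then canonical coordinates \cite[Chapter I, \S3]{Ma}: the derivative with respect to $\tau_i$ of each eigenvalue of $E$ is the corresponding eigenvalue of $\gamma_i$. The element $(\varphi,b)$ has the same property, so $E-(\varphi,b)$ is locally constant on the spectrum. At the origin, the components in $\widetilde\cC$ of these two elements are $(d-2)h$ and $z$. Both are nilpotent by Proposition \ref{prop:local}.
\end{proof}

\subsection{Small quantum cohomology}

\begin{theorem}\label{thm:small}
The fiber $B_0$ of $\widetilde\cC$ at the origin is the algebra $\Jac(f)\oplus\fh_\aleph$ of Theorem \ref{thm:small-intro}.
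\end{theorem}

\begin{proof}
The involution $(z,s)\mapsto(-z,-s)$ of $\cC$ gives a $\mathbb Z/2$-grading $B_0=B_0^+\oplus B_0^-$. The even part has basis $(m_i)$, so the natural map $\Jac(f)\to B_0^+$ is an isomorphism. The odd part has basis $(F_{t_i}/2z)$. The group $W_\aleph$ acts on $\cC$ through $t$. It acts trivially on $B_0^+$, and $B_0^-$ is the irreducible representation $\fh_\aleph$.

An element of the maximal ideal of $\Jac(f)$ acts on $B_0^-$ by a nilpotent equivariant endomorphism, hence by zero. So the product $B_0^-\times B_0^-\to\Jac(f)$ takes values in the socle $\CC\,{\rm Hess}(f)$. Being invariant, it is a multiple of the scalar product. In particular $B_0$ is local, as $r\geq2$. It is a factor of the Frobenius algebra $\QH(Y)$, so its socle is a line. The multiple is therefore non-zero, and we may rescale it to $1$.
\end{proof}

\begin{corollary}\label{cor:ss}
Let $Y$ be a smooth $T$-stable hyperplane section of dimension at least $3$ in a rational homogeneous space, and fix non-zero values of the quantum parameters. Then $\BQH(Y)$ is generically semi-simple. The algebra $\QH(Y)$ fails to be semi-simple exactly in the cases of Table \ref{table}. In type $A_n$ with $q_1=q_2$, this happens if and only if $n$ is odd.
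\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:class}, \ref{thm:big} and \ref{thm:small} with Proposition \ref{prop:An} and \cite[Theorem 1.11]{BP}.
\end{proof}

\begin{remark}
For $r\geq3$, the algebra $B_0$ has embedding dimension at least $r$ and length $2r<2^r$, so it is not a complete intersection. In contrast with \cite{PS}, the algebra $\BQH(Y)$ thus cannot come from the unfolding of an isolated hypersurface singularity.

For $r=2$, that is for $\IGr(2,6)$ and $F_4/P_4$, write $F=y^2+(x-t_1)(x-t_2)(x-t_3)$ and $\xi_i=z/(x-t_i)$. Then $\xi_1+\xi_2+\xi_3=-2s_2$ and $\xi_i\xi_j=x-t_k$ for $\{i,j,k\}=\{1,2,3\}$. So $\widetilde\cC=\CC[[\xi_1,\xi_2,\xi_3,s_1,b]]$ is regular, and $B_0$ is the Jacobian ring of type $D_4$.
\end{remark}

\begin{thebibliography}{GLLX}
\small
\bibitem[Ar1]{Ar1} V.~I.~Arnold, \emph{Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct. Anal. Appl. 6 (1972).
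\bibitem[Ar2]{Ar2} V.~I.~Arnold, \emph{Wave front evolution and equivariant Morse lemma}, Comm. Pure Appl. Math. 29 (1976).
\bibitem[BBP]{BBP} V.~Benedetti, S.~Billi, N.~Perrin, \emph{Monodromy and big quantum cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2610.26037.
\bibitem[BP]{BP} V.~Benedetti, N.~Perrin, \emph{Cohomology of hyperplane sections of (co)adjoint varieties}, arXiv:2207.02089.
\bibitem[Br]{Br} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), tome 2.
\bibitem[dG]{dG} I.~de Gregorio, \emph{Deformations of functions and F-manifolds}, arXiv:math/0503323.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).
\bibitem[Gi]{Gi} A.~Givental, \emph{A mirror theorem for toric complete intersections}, arXiv:alg-geom/9701016.
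\bibitem[GLLX]{GLLX} S.~Galkin, N.~C.~Leung, C.~Li, R.~Xiong, \emph{A-D-E diagrams, Hodge--Tate hyperplane sections and semisimple quantum cohomology}, with an appendix by P.~Belmans and M.~Reineke, arXiv:2509.01101.
\bibitem[He]{He} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.
\bibitem[KKP]{KKP} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem[Ko]{Ko} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).
\bibitem[LLYZ]{LLYZ} C.~Li, Z.~Liu, T.~Y.~Yu, C.~Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.
\bibitem[Ma]{Ma} Yu.~I.~Manin, \emph{Frobenius manifolds, quantum cohomology, and moduli spaces}, Amer. Math. Soc., 1999.
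\bibitem[Pa]{Pa} R.~Pandharipande, \emph{Rational curves on hypersurfaces (after A.~Givental)}, Ast\'erisque 252 (1998).
\bibitem[PS]{PS} N.~Perrin, M.~Smirnov, \emph{On the big quantum cohomology of coadjoint varieties}, arXiv:2112.12436.
\bibitem[Sa]{Sa} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. RIMS 29 (1993).
\bibitem[Te]{Te} H.~Terao, \emph{Multiderivations of Coxeter arrangements}, Invent. Math. 148 (2002).
\bibitem[Yo]{Yo} M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, arXiv:math/0206216.
\end{thebibliography}

\section{Appendix: type $A_n$}

Let $n\geq3$. The variety $Y$ is cut out in $\PP^n\times(\PP^n)^\vee$ by two $T$-invariant forms of bidegree $(1,1)$. Let $h_1,h_2$ be the two hyperplane classes, so that $h=h_1+h_2$. Let $P(\xi)=\prod_{i=0}^n(\xi-\lambda_i)\in\CC[p][\xi]$, with signs chosen so that $P(h_1)=P(-h_2)=0$ in $\HHH_G^*(X)$. Set $q_2'=(-1)^{n+1}q_2$.

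Lemmas \ref{lem:index} and \ref{lem:amb} hold with two quantum parameters. Thus $A'=j^*\HHH_G^*(X)[q_1,q_2]$ is a subring of $\QH_T(Y)$, and it is a polynomial ring. We apply the equivariant mirror theorem of Givental \cite{Gi}. Both quantum parameters have degree $n-1\geq2$, so the mirror map is trivial, and the symbols of the operators annihilating the $I$-function are relations in quantum cohomology. They read
\begin{equation}\label{eq:An}
P(h_1)=q_1h^2\qquad\textrm{and}\qquad P(-h_2)=q_2'h^2.
\end{equation}
Since $A'$ is a domain, we may divide the difference by $h$ and get
\begin{equation}\label{eq:An2}
P(h_1)=q_1h^2\qquad\textrm{and}\qquad\frac{P(h_1)-P(h_1-h)}{h}=(q_1-q_2')h.
\end{equation}
For $q_1=q_2=0$ these relations present $\HHH_G^*(X)$ over $\CC[p]$. By the graded Nakayama lemma, they present $A'$ over $\CC[p,q_1,q_2]$.

\begin{proof}[Proof of Proposition \ref{prop:amb} in type $A_n$]
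For $q_1=q_2'=q$, the relations \eqref{eq:An2} say that $(\xi-h_1)(\xi+h_2)$ divides $P(\xi)-qh^2$. A point $\mu\in\fh/W_P$ is a monic polynomial of degree $n+1$ with vanishing trace, together with an ordered pair of its roots. So we obtain \eqref{eq:A} with $p_n=P(0)$ and $\kappa=1$.
\end{proof}

\begin{proposition}\label{prop:An}
If $q_1,q_2\in\CC^*$ and $q_1\neq(-1)^{n+1}q_2$, then $\QH(Y)$ is semi-simple.
\end{proposition}

\begin{proof}
Near $\lambda=h_1=h=0$, the second equation in \eqref{eq:An2} expresses $h$ as a series of order at least $n$ in $(\lambda,h_1)$. The first one becomes $P(h_1)=0$ up to terms of order at least $2n>n+1$. By Weierstrass preparation, this local factor of $A'\otimes\CC[[\lambda]]$ has rank $n+1$, and its discriminant has the same leading form as that of $P$. This form has degree $n(n+1)$.

For $\lambda=0$ there are also $(n+1)(n-1)$ distinct solutions with $h\neq0$. By \eqref{eq:An}, they are given by $h_1=-\omega h_2$ and $(-h_2)^{n-1}=q_2'(1-\omega)^2$, where $\omega^{n+1}=q_1/q_2'\neq1$. Since $A'$ has rank $n(n+1)$, these points are reduced and there are no others.

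Thus $\disc A'$ vanishes to order $n(n+1)=\deg\pi_\aleph^2$ at $\lambda=0$. By Lemma \ref{lem:index}, the discriminant of $\QH_T(Y)$ does not vanish at $\lambda=0$.
\end{proof}

\end{document}
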